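# The generalized fractional Poisson walk and the exact accuracy of its diffusion limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the random walk driven by the generalized fractional Poisson process (GFPP) approaches its diffusion limit. The GFPP has parameters $0<\beta<1$, $\alpha>0$, $\xi>0$, and its dimensionless time is $T=\xi t^\beta/\alpha$. On every network we express the GFPP walk as the fractional Poisson walk plus an explicit correction, with a uniform remainder $O(T^{-2})$. On $\mathbb Z^d$ we obtain the first two terms of the total variation distance to the time-fractional diffusion kernel. The leading term has order $T^{-1}\log T$ and an explicit coefficient. This coefficient vanishes exactly when the fourth moments of the jumps are isotropic, and the order is then $T^{-1}$. For nearest-neighbor walks with spacing $h$ the exact rate is therefore $h^2$ for $d=1$ and $h^2\log(1/h)$ for $d\ge2$. The logarithmic term is optimal, including its coefficient. For every waiting time density with a regularly varying tail of index in $(-1,0]$, it gives the distance from the walk to the set of all independently time-changed Brownian motions.

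## 1. Introduction

Subdiffusive transport is commonly described at two levels. At the microscopic level a walker is trapped for heavy-tailed times between jumps, as in the continuous-time random walk (CTRW) of Montroll and Weiss [21]. At the macroscopic level one uses a time-fractional diffusion equation. Limit theorems connect the two descriptions [18].

The fractional Poisson process, which has Mittag-Leffler waiting times, is the standard clock for such walks [14, 17]. Cahoy and Polito [4] extended it to Prabhakar waiting times. Michelitsch and Riascos [19, 20] developed the walk driven by this *generalized fractional Poisson process* (GFPP) and derived its Kolmogorov–Feller equation. By a small wave number expansion on $\mathbb Z^d$ they found that its well-scaled limit obeys the usual fractional diffusion equation, with $\alpha$ entering only the diffusion constant. Their argument gives no error estimate.

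The accuracy of fractional diffusion limits has been studied in several ways. Barkai [1] showed that the approximation can converge very slowly, or fail, at the starting point. Kelbert, Konakov and Menozzi [12] proved pointwise upper bounds for schemes whose increments have smooth densities. For $d\ge3$ their Euler bound has a non-integrable singularity $|x|^{-d}$. Kolokoltsov [13] and Sidorenko and Kolokoltsov [23] obtained upper bounds for regular test functions. For the continuum equation, Cortázar, Quirós and Wolanski [6] showed that compact sets and the diffusive scale carry different large-time profiles. These works do not give the exact total variation error of a lattice walk.

The present paper determines this error. Let $P$ be the law of the GFPP walk, and let $\overline{\mathcal P}$ be the masses that the fractional kernel assigns to the lattice cells. We prove

$$\|P-\overline{\mathcal P}\|_1=\frac1T\Big(\frac{A\log T}{2\Gamma(1-\beta)}+B+o(1)\Big),\qquad T\to\infty .$$

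The constant $A$ depends only on the jumps and equals $2/(3\pi)$ for the square lattice. The index $\alpha$ reappears in $B$. We then allow general heavy-tailed waiting times with survival probability $\varepsilon=\Phi^{(0)}(t)$. The best approximation by *any* independently time-changed Brownian motion has error $(A/2+o(1))\,\varepsilon\log(1/\varepsilon)$. Thus, when $A>0$, the Prabhakar clock and the fractional diffusion equation together attain the smallest possible error.

Several ingredients are classical. The angular function that defines $A$ is the anisotropic term of the lattice Green function [8, 9, 24]. Expansions for random sums around normal scale mixtures appear in [5], and the logarithmic size of $\mathbb E(1/N)$ for geometric $N$ is noted in [7]. A related logarithm occurs in finite element theory [10]. The contour and resolvent method of Section 3 is standard for equations with memory [15]. To our knowledge, the exact asymptotics and the optimality statement are new.

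Section 2 fixes the setting, and Section 3 treats arbitrary networks. Section 4 computes $A$. Section 5 gives the error of the diffusion limit, and Section 6 proves optimality. Three technical estimates are proved in the Appendices.

## 2. Renewal processes and lattice walks

### 2.1. Preliminaries

Let the waiting times be independent with density $\chi$, and let $t_n$ be the $n$th arrival time. The probability $\Phi^{(n)}(t)$ of exactly $n$ arrivals in $[0,t]$ has Laplace transform $(1-\tilde\chi)\tilde\chi^{\,n}/s$. A walk with one-step matrix $\mathbf W$, independent of the clock, has transition matrix

$$\mathbf P(t)=\sum_{n\ge0}\Phi^{(n)}(t)\mathbf W^n .\tag{2.1}$$

The GFPP is defined by $\tilde\chi(s)=(1+s^\beta/\xi)^{-\alpha}$. We take $0<\beta<1$ and put

$$T=\frac{\xi t^\beta}{\alpha},\qquad \kappa=\frac{\alpha-1}{2\alpha}.\tag{2.2}$$

Fix $\theta\in(\pi/2,\pi)$ with $\beta\theta<\pi/2$. Let $\mathcal C$ be the upward contour formed by the rays $\arg s=\pm\theta$, $|s|\ge1$, and the arc $|s|=1$, $|\arg s|\le\theta$. The M-Wright function

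$$M(v)=\frac1{2\pi i}\int_{\mathcal C}e^{s-vs^\beta}s^{\beta-1}\,ds,\qquad M_0:=M(0)=\frac1{\Gamma(1-\beta)},\tag{2.3}$$

is a probability density on $[0,\infty)$ with Laplace transform $E_\beta(-x)$ [16]. Since $\operatorname{Re}s^\beta\ge\cos\beta\theta>0$ on $\mathcal C$, the function $M$ and its derivatives decay exponentially.

The letter $C$ denotes constants that may depend on the model but not on time.

### 2.2. The lattice walk and its continuum approximations

On $\mathbb Z^d$ we assume that the jump $Y$ is symmetric, that its support generates $\mathbb Z^d$, and that

$$\mathbb E\,Y_iY_j=\sigma^2\delta_{ij},\qquad \mathbb E|Y|^4<\infty .\tag{2.4}$$

The nearest-neighbor walk of [20] has $\sigma^2=1/d$. Let $w_n$ be the law of the sum of $n$ jumps. The walk started at the origin has law $P=\sum_n\Phi^{(n)}(t)w_n$.

For a locally integrable function $f$ on $\mathbb R^d$, let $\bar f(q)$ be its integral over the unit cube centered at $q\in\mathbb Z^d$. We write $\|\cdot\|_1$ for the norms of both $\ell^1(\mathbb Z^d)$ and $L^1(\mathbb R^d)$, so that $\|\bar f\|_1\le\|f\|_1$. Total variation distance is half the $\ell^1$ distance. *Remainders in identities between lattice functions are measured in $\ell^1$.*

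Let $g_u$ be the centered Gaussian density with covariance $\sigma^2uI$, and let $\bar g_0$ be the unit mass at the origin. For a probability measure $\mu$ on $[0,\infty)$ put

$$G_\mu=\int\bar g_u\,\mu(du).\tag{2.5}$$

These are the cell probabilities of Brownian motion at an independent random time with law $\mu$. The fractional diffusion kernel is the special case

$$\mathcal P(x,t)=\int_0^\infty M(v)\,g_{Tv}(x)\,dv .\tag{2.6}$$

Its Fourier transform is $E_\beta(-\sigma^2T|k|^2/2)$, so it solves the Caputo equation with diffusion constant $\sigma^2\xi/(2\alpha)$. With lattice spacing $h$ and $\xi=\xi_0h^{-2}$, this is the limit equation of [20]. The well-scaled limit $h\to0$ is therefore the limit $T\to\infty$.

## 3. The GFPP walk on networks

### 3.1. First correction to the fractional Poisson walk

Let $\mathbf W$ be any finite or countable stochastic matrix. Put $\mathbf L=\mathbf 1-\mathbf W$, and use the norm $\|\mathbf A\|=\sup_i\sum_j|A_{ij}|$. Set

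$$z=s^\beta/T,\qquad \varphi=(1+z/\alpha)^\alpha-1,\qquad \mathbf R_y=(y+\mathbf L)^{-1}.$$

Then $\tilde\chi(s/t)=(1+\varphi)^{-1}$. In the sector $|\arg z|\le\beta\theta$ we have $\operatorname{Re}z\ge c|z|$, where $c=\cos\beta\theta$. Hence

$$|1+\varphi|\ge(1+c|z|/\alpha)^\alpha>1 .$$

The transform of $\Phi^{(n)}$ is analytic and $O(1/|s|)$ for $|\arg s|\le\theta$, so it can be inverted along $\mathcal C$. Summing the geometric series in (2.1) gives

$$\mathbf P(t)=\frac1{2\pi i}\int_{\mathcal C}e^s\,\varphi\mathbf R_\varphi\,\frac{ds}{s}.\tag{3.1}$$

The Neumann series gives $\|\mathbf R_y\|\le(|1+y|-1)^{-1}$ when $|1+y|>1$. Thus $\varphi\mathbf R_\varphi$, $z\mathbf R_z$ and $\mathbf L\mathbf R_z=\mathbf 1-z\mathbf R_z$ are bounded throughout the sector, uniformly in $\mathbf W$.

For $|z|\le1$ we also have $\|\mathbf R_\varphi\|\le C/|z|$ and $\varphi-z=\kappa z^2+O(|z|^3)$. The resolvent identities

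$$\varphi\mathbf R_\varphi-z\mathbf R_z=(\varphi-z)\mathbf L\mathbf R_z\mathbf R_\varphi,\qquad \mathbf R_\varphi-\mathbf R_z=(z-\varphi)\mathbf R_z\mathbf R_\varphi$$

therefore give

$$\|\varphi\mathbf R_\varphi-z\mathbf R_z-\kappa z^2\mathbf L\mathbf R_z^2\|\le C|z|^2 .\tag{3.2}$$

For $|z|>1$ each of the three terms is $O(|z|)$, so (3.2) holds there too. This remainder contributes at most $CT^{-2}$ to (3.1).

Next, $\mathbf R_z=\int_0^\infty e^{-zu}e^{-u\mathbf L}du$ and $\mathbf L\mathbf R_z^2=\mathbf R_z-z\mathbf R_z^2$. Substituting $u=Tv$ yields

$$z\mathbf R_z=\int_0^\infty s^\beta e^{-vs^\beta}e^{-Tv\mathbf L}dv,\qquad
z^2\mathbf L\mathbf R_z^2=\frac1T\int_0^\infty(s^{2\beta}-vs^{3\beta})e^{-vs^\beta}e^{-Tv\mathbf L}dv .$$

By (2.3), the contour integral turns the scalar factors in the two integrands into $M$ and $-M'-vM''$. We have proved the following.

**Theorem 1.** *There is a constant $C$, depending only on $\alpha$ and $\beta$, such that for every stochastic matrix and every $t>0$,*

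$$\Big\|\mathbf P(t)-\int_0^\infty\Big[M(v)-\frac\kappa T\,(vM'(v))'\Big]e^{-Tv\mathbf L}\,dv\Big\|\le\frac C{T^2}.\tag{3.3}$$

### 3.2. Distance to the fractional Poisson distribution

For $\alpha=1$ we have $\varphi=z$, and the remainder vanishes. The term containing $M$ alone is thus the fractional Poisson walk with the same value of $T$, in the known representation of [17]. Denote its state probabilities by $\Phi^{(n)}_{\rm FP}$.

Take $\mathbf W$ to be the shift $n\mapsto n+1$, and let $f=(vM')'$. The correction in (3.3) is then a mixture of Poisson laws with means $Tv$ and signed weight $f(v)$. Its norm is at most $\int|f|$. Testing it against $\psi(n/T)$, with $\psi$ continuous and $|\psi|\le1$, gives $\int\psi f$ in the limit, by the law of large numbers. The norm therefore tends to $\int|f|$, and

$$\sum_n\big|\Phi^{(n)}(t)-\Phi^{(n)}_{\rm FP}(t)\big|=\frac{|\kappa|}{T}\int_0^\infty|(vM')'|\,dv+o(T^{-1}).\tag{3.4}$$

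By (2.1), this is also the largest distance between the two walks over all stochastic matrices. It gives the exact rate of the Mittag-Leffler universality observed in [20]. For $\beta=1/2$ one has $M(v)=e^{-v^2/4}/\sqrt\pi$, and the integral equals $4/(e\sqrt\pi)$.

## 4. Anisotropy of the lattice walk

### 4.1. Local expansions

Put $Q(k)=\mathbb E(k\cdot Y)^4$. The fourth cumulant of $k\cdot Y$ is $Q_*(k)=Q(k)-3\sigma^4|k|^4$.

By symmetry, the differences of points in the support of $Y$ generate a sublattice of index one or two. In the first case set $\eta=0$. In the second case set $\eta=1$ on the sublattice and $\eta=-1$ off it.

We use the $\ell^1$ Edgeworth expansion for lattice vectors [2, Theorem 22.1], applied on that sublattice after a translation. For a symmetric jump satisfying (2.4) it reads

$$w_n=(1+(-1)^n\eta)\Big(g_n+\frac n{24}Q_*(\nabla)g_n\Big)+o(n^{-1}).\tag{4.1}$$

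If $\mathbb E|Y|^5<\infty$, the remainder is $O(n^{-3/2})$, because the odd cumulants vanish.

For a Schwartz function $f$ and $u\ge1$, Taylor's formula on each cube shows that $f_u=u^{-d/2}f(\cdot/\sqrt u)$ satisfies

$$\overline{f_u}=f_u+\tfrac1{24}\Delta f_u+O(u^{-2}).\tag{4.2}$$

Define

$$e_u=\tfrac1{24}\big(uQ(\nabla)-\Delta\big)g_u,\qquad e_u^*=e_u-\tfrac{\sigma^4}8\,u\Delta^2g_u .\tag{4.3}$$

Both have the form $u^{-1-d/2}f(x/\sqrt u)$ with $f$ Schwartz. Equations (4.1) and (4.2) give

$$w_n=(1+(-1)^n\eta)\big(\bar g_n+\overline{e^*_n}\big)+o(n^{-1}).\tag{4.4}$$

Let $p_u=e^{-u}\sum_nu^nw_n/n!$ be the row of $e^{-u\mathbf L}$ at the origin. Then

$$p_u=\bar g_u+\bar e_u\mathbf 1_{u\ge1}+r_u,\qquad \sup_u\|r_u\|_1<\infty,\qquad\|r_u\|_1=o(u^{-1}),\tag{4.5}$$

and $\|r_u\|_1=O(u^{-3/2})$ if $\mathbb E|Y|^5<\infty$.

For integer $u$, this is (4.4) applied to the jump law $p_1$, which has full support and fourth cumulant $Q$. For $u=n+b$ with $0<b<1$, write $p_u=p_n*p_b$. Taylor's formula and the heat equation show that $g_n*p_b-g_u$ and $e_n*p_b-e_u$ are $O(n^{-2})$ in $L^1$. This proves (4.5) for all $u$.

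### 4.2. The anisotropy constant

Decompose

$$Q(k)=Q_4(k)+|k|^2Q_2(k)+Q_0|k|^4,$$

where $Q_j$ is a homogeneous harmonic polynomial of degree $j$. The constant $Q_0$ is the spherical mean of $Q$ and is positive. We call the fourth moments *isotropic* if $Q_4=Q_2=0$, which always holds for $d=1$.

For $x\ne0$ we evaluate $U(x)=\int_0^\infty e_u(x)\,du$ using

$$\Delta g_u=\frac2{\sigma^2}\partial_ug_u,\qquad Q_j(\nabla)g_u=\frac{Q_j(x)}{(\sigma^2u)^j}\,g_u\quad(j=2,4),$$

$$\int_0^\infty u^{-j-1}g_u(x)\,du=\frac{(2\sigma^2)^j\,\Gamma(d/2+j)}{\pi^{d/2}|x|^{d+2j}}\quad(j=1,2).$$

The radial terms $\Delta g_u$ and $u\Delta^2g_u$ integrate to zero. Thus $e_u^*$ gives the same $U$, and the integration over cells contributes nothing to it. One integration by parts in the $Q_2$ term gives

$$U(x)=\frac1{6\sigma^4\pi^{d/2}}\Big[\Gamma\big(\tfrac d2+2\big)\frac{Q_4(x)}{|x|^{d+4}}-\Gamma\big(\tfrac d2+1\big)\frac{Q_2(x)}{|x|^{d+2}}\Big].\tag{4.6}$$

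This function is homogeneous of degree $-d$ and has spherical mean zero. We define

$$A=\int_{S^{d-1}}|U|\,dS .\tag{4.7}$$

Spherical harmonics of different degrees are orthogonal, so *$A=0$ if and only if the fourth moments are isotropic.*

If $f$ is Lipschitz on the sphere, comparison of each lattice term with its cell integral gives

$$\sum_{1\le|q|\le\rho}\frac{f(q/|q|)}{|q|^d}=\log\rho\int_{S^{d-1}}f\,dS+\text{const}+o(1).\tag{4.8}$$

Indeed, the individual errors are $O(|q|^{-d-1})$, and the cells meeting the outer sphere contribute $O(1/\rho)$.

### 4.3. Accumulation over scales

Consider probability measures $\nu$ on $[0,\infty)$ associated with a parameter $\varepsilon\to0$. We call them *flat* if the following two conditions hold.

1. $\nu([0,u])\le C\varepsilon u$ for all $u\ge1$.
2. For every $\delta>0$ there is $a\in(0,1)$ such that, for all small $\varepsilon$, $|\nu([0,u])-\varepsilon u|\le\delta\varepsilon u$ whenever $1/a\le u\le a/\varepsilon$.

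Put

$$\Lambda=\tfrac12\,\varepsilon\log(1/\varepsilon),\qquad U^\varepsilon(q)=U(q)\,\mathbf 1_{1\le|q|\le\varepsilon^{-1/2}} .$$

Appendix A shows that for flat measures, and for every bounded function $b(u)=o(1/u)$,

$$\int\frac{\nu(du)}{1+u}=O(\Lambda),\qquad\int|b|\,d\nu=o(\Lambda),\tag{4.9}$$

$$\int_{[1,\infty)}\bar e_u\,\nu(du)=\varepsilon U^\varepsilon+o(\Lambda).\tag{4.10}$$

Equation (4.10) also holds with $e_u^*$. By (4.8), $\|\varepsilon U^\varepsilon\|_1=A\Lambda+O(\varepsilon)$. Each dyadic shell between the lattice scale and the diffusive scale contributes asymptotically the same amount, and this produces the logarithm.

## 5. Accuracy of the diffusion limit

### 5.1. The leading term

For the GFPP take $\nu(du)=T^{-1}M(u/T)\,du$ and $\varepsilon=M_0/T$. These measures are flat, because $M$ is bounded and continuous with $M_0>0$. Also $G_\nu=\overline{\mathcal P}$.

Theorem 1 gives $P=\int p_u\,\nu(du)+O(1/T)$. Inserting (4.5), (4.9) and (4.10), we obtain

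$$P-\overline{\mathcal P}=\varepsilon U^\varepsilon+o(\Lambda),\qquad
\|P-\overline{\mathcal P}\|_1=\Big(\frac{AM_0}2+o(1)\Big)\frac{\log T}T .\tag{5.1}$$

### 5.2. Near field, far field and the second term

Assume now that $\mathbb E|Y|^5<\infty$. For $q\in\mathbb Z^d$ and $x\neq0$ define

$$H(q)=\int_0^\infty(p_u-\bar g_u)(q)\,du,\qquad
K(x)=\int_0^\infty\big[M(v)e_v(x)-\kappa(vM')'g_v(x)\big]dv .\tag{5.2}$$

For $d\ge3$, $H$ is the lattice Green function minus the cell integrals of the Newtonian kernel.

We also use $J=K-M_0U$ and $V=\int_1^\infty e_u\,du$. The function $V$ is bounded, and $V-U$ decays rapidly at infinity. By (4.5), $H=\bar V+\int_0^\infty r_u\,du$, where the integral converges in $\ell^1$. Hence $H-\bar U$ and $H-U$ are summable over $q\ne0$.

Since $\|e_v\|_1=C/v$, the function

$$K_1=\int_0^\infty\Big[\big(M(v)-M_0\mathbf 1_{v\le1}\big)e_v-\kappa(vM')'g_v\Big]dv$$

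belongs to $L^1$. Moreover $J=K_1-M_0V$. Thus $J$ is locally integrable, and $K$ is integrable outside every neighborhood of the origin.

Put $R=\sqrt T$ and $f^R=R^{-d}f(\cdot/R)$. By (4.5), $\|p_u-\bar g_u\|_1\le C/(1+u)$. Replacing $p_{Tv}$ by $\bar g_{Tv}$ in the correction term of (3.3) therefore costs $O(T^{-2}\log T)$. This gives

$$T(P-\overline{\mathcal P})=\int_0^\infty M(u/T)\,r_u\,du+\bar Z+o(1),$$

where

$$Z=\int_1^\infty M(u/T)\,e_u\,du-\kappa\int_0^\infty(vM')'g_{Tv}\,dv .$$

The first integral tends to $M_0\int r_u\,du$ by dominated convergence. The scaling of $e_u$ and $g_u$ gives, in $L^1$,

$$Z=M_0\int_1^Te_u\,du+K_1^R+O(1/T)=M_0V+J^R+O(1/T).$$

Here the error comes from extending the integral of $(M(u/T)-M_0)e_u$ over $0<u<1$, and we used $\int_T^\infty e_u\,du=V^R$. Consequently

$$T(P-\overline{\mathcal P})=M_0H+\overline{J^R}+o(1).\tag{5.3}$$

To evaluate the norm, introduce

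$$B_0=\lim_{\rho\to\infty}\Big(\sum_{|q|\le\rho}|H(q)|-A\log\rho\Big),\qquad
B_1=\lim_{a\to0}\Big(\int_{|x|>a}|K|\,dx+M_0A\log a\Big).\tag{5.4}$$

The first limit exists by (4.8). The second exists because $\big||K|-M_0|U|\big|\le|J|$.

Fix $a>0$ and split the lattice at $|q|=aR$. On the inner part, the norm of (5.3) equals

$$M_0\big(A\log(aR)+B_0\big)+o(1),$$

up to an error of at most $\int_{|x|\le2a}|J|$.

On the outer part, $H$ can be replaced by $\bar U$ at a cost $o(1)$. Since $U^R=U$, the right side of (5.3) becomes $\overline{K^R}$. Its norm on this part tends to $\int_{|x|>a}|K|$, as one sees by approximating $K$ in $L^1(|x|>a/2)$ by continuous functions of compact support. Letting first $T\to\infty$ and then $a\to0$ gives the constant term $M_0B_0+B_1$.

Finally, suppose $A=0$. Then $K=J$, and the constant term is $M_0\|H\|_1+\|K\|_1$. Integration by parts in $v$ gives

$$K=\int_0^\infty\Big[\frac{Q_0}{6\sigma^4}(vM)''+\frac{M'}{12\sigma^2}-\kappa(vM')'\Big]g_v\,dv .$$

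Hence $\int K=-M_0\big(Q_0/(6\sigma^4)+1/(12\sigma^2)\big)\ne0$, and the constant term is positive. We have proved the following.

**Theorem 2.** *For every $d\ge1$, $0<\beta<1$ and $\alpha>0$, the GFPP walk of Section 2.2 satisfies (5.1). If $\mathbb E|Y|^5<\infty$, it satisfies (5.3) and*

$$\|P-\overline{\mathcal P}\|_1=\frac1T\Big(\frac{A\log T}{2\Gamma(1-\beta)}+B+o(1)\Big),\qquad B=M_0B_0+B_1 .\tag{5.5}$$

*If $A=0$, then $B>0$. Thus, under the fifth moment condition, the exact order is $T^{-1}$ for isotropic fourth moments and $T^{-1}\log T$ otherwise.*

At fixed $T$, the index $\alpha$ enters these expansions only through $\kappa$ in the far field $K$.

### 5.3. Special cases

*Nearest-neighbor walks.* Here $Q_2=0$ and $Q_4=d^{-1}\big(\sum_jk_j^4-3|k|^4/(d+2)\big)$. Therefore

$$A=\frac{d\,\Gamma(d/2+2)}{6\pi^{d/2}}\int_{S^{d-1}}\Big|\sum_jx_j^4-\frac3{d+2}\Big|\,dS ,\tag{5.6}$$

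which is positive exactly when $d\ge2$. For $d=2$ we have $U=\cos(4\vartheta)/(6\pi|x|^2)$ in polar coordinates, so $A=2/(3\pi)$. In the scaling $\xi=\xi_0h^{-2}$ of [20], at fixed $t$,

$$\|P-\overline{\mathcal P}\|_1=\frac{A\alpha}{\xi_0t^\beta\,\Gamma(1-\beta)}\,h^2\log\frac1h+O(h^2).\tag{5.7}$$

*A planar walk without the logarithm.* Give probability $1/5$ to each nearest neighbor and $1/20$ to each diagonal neighbor. Then $Q=\frac35|k|^4$, and the exact rate is $h^2$.

## 6. General waiting times and optimality

### 6.1. Approximation by a Gaussian mixture

Let $\chi$ now be any density whose survival probability $\Phi^{(0)}$ is regularly varying with index $-\beta$, where $0\le\beta<1$. Put $\varepsilon=\Phi^{(0)}(t)$, and let $\nu$ be the law of the number of arrivals.

Appendix B shows that these measures are flat. It also shows that

$$\Big\|\sum_{n\ge0}(-1)^n\Phi^{(n)}(t)f_n\Big\|_1=O(\varepsilon),\qquad f_0=\bar g_0,\quad f_n=\bar g_n+\overline{e_n^*}\ \ (n\ge1).\tag{6.1}$$

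Thus the parity term in (4.4) is negligible, even for bipartite walks. Summing (4.4) against $\nu$ and using (4.9) and (4.10), we obtain

$$P-G_\nu=\varepsilon U^\varepsilon+o(\Lambda),\qquad\|P-G_\nu\|_1=(A+o(1))\Lambda .\tag{6.2}$$

### 6.2. A lower bound for every time change

We now show that no other mixing measure improves (6.2) at leading order. We may assume $A>0$, and hence $d\ge2$.

Given $\delta>0$, choose a smooth function $\omega$ on the sphere with $|\omega|\le1$ and $\int\omega U\,dS\ge A-\delta$. Let $\omega_0$ be its mean. Choose a smooth function $0\le\zeta\le1$ that vanishes on $[0,1]$ and equals one on $[2,\infty)$. For $\rho\ge\sqrt d$ put

$$\psi(x)=\zeta(|x|/\rho)\,\big(\omega(x/|x|)-\omega_0\big).$$

Then $|\psi+\omega_0|\le1$, and $\psi$ has mean zero on every centered sphere. Appendix C proves that Gaussian laws give it a small average:

$$\Big|\sum_q\psi(q)\bar g_u(q)\Big|\le\frac C{\rho(1+u)}\qquad(u\ge0),\tag{6.3}$$

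with $C$ independent of $\rho$.

Let $\mu$ be any probability measure on $[0,\infty)$, and write $D=\|P-G_\mu\|_1$. The mass that $\bar g_u$ assigns to the set $\Pi=\{q:q_1=q_2=0\}$ lies between two positive multiples of $(1+u)^{-1}$. By (4.9) and (6.2),

$$\int\frac{\mu(du)}{1+u}\le CG_\mu(\Pi)\le C\big(G_\nu(\Pi)+\|G_\mu-G_\nu\|_1\big)\le C(\Lambda+D).\tag{6.4}$$

Both $P$ and $G_\mu$ have mass one, so

$$D\ge\sum_q(\psi+\omega_0)(P-G_\mu)=\sum_q\psi\,(P-G_\nu)+\sum_q\psi\,G_\nu-\sum_q\psi\,G_\mu .$$

Since $U$ has spherical mean zero, (6.2) and (4.8) show that the first sum on the right is $\Lambda\int\omega U\,dS+o(\Lambda)$. The other two are controlled by (6.3), (4.9) and (6.4). We obtain

$$(1+C/\rho)\,D\ge\big(A-\delta-C/\rho-o(1)\big)\Lambda ,$$

where neither $C$ nor $o(1)$ depends on $\mu$. Take the infimum over $\mu$, and let successively $t\to\infty$, $\rho\to\infty$ and $\delta\to0$. Together with (6.2), this proves the following.

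**Theorem 3.** *Let the jumps be as in Section 2.2. Let the waiting times have a density and a survival probability that is regularly varying with index $-\beta$, $0\le\beta<1$. Then, as $t\to\infty$,*

$$\inf_\mu\|P-G_\mu\|_1=\Big(\frac A2+o(1)\Big)\,\Phi^{(0)}(t)\,\log\frac1{\Phi^{(0)}(t)},\tag{6.5}$$

*where the infimum is over all probability measures on $[0,\infty)$.*

The measure $\mu$ may depend arbitrarily on $t$. The theorem therefore covers every diffusion equation solved by an independent time change of Brownian motion, including the usual distributed-order and tempered equations.

For the GFPP, inversion along $\mathcal C$ with $1-\tilde\chi(s/t)=z+O(|z|^2)$ gives $\Phi^{(0)}(t)=M_0/T+O(T^{-2})$. Hence (5.1) and (6.5) have the same leading term. When $A>0$, the fractional diffusion kernel is an asymptotically best Gaussian mixture for the GFPP walk. No other waiting time density in Theorem 3 gives a smaller leading error at the same survival probability.

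## 7. Conclusions

The diffusion limit of [20] holds in total variation, and its error is given by (5.5). The error has three parts: a lattice correction $H$ near the starting point, an anisotropic tail $U$ at intermediate distances, and a correction $K$ at the diffusive scale. The middle part dominates whenever it is present. By Theorem 3 it cannot be reduced through the waiting times or through an independent time change of the limiting Brownian motion. It disappears when the jumps have isotropic fourth moments.

The lattice results concern symmetric jumps with isotropic covariance. They do not cover biased walks or the case $\beta=1$, and Theorem 3 does not cover signed Gaussian mixtures.

## Appendix A. Integration against flat measures

The first flatness condition gives $\nu([0,u])\le C\min\{\varepsilon(1+u),1\}$ for all $u\ge0$. Integration by parts yields the first part of (4.9).

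For the second part, choose $u_0\ge1$ such that $|b(u)|\le\delta/(1+u)$ for $u>u_0$. The integral is then at most $C\varepsilon u_0+C\delta\Lambda$, and $\delta$ is arbitrary.

We turn to (4.10). By (4.2) and (4.9), we may replace $\bar e_u$ by the lattice values of $e_u$. Let $m$ be the restriction of $\nu$ to $[1,\infty)$ minus $\varepsilon$ times Lebesgue measure on $[1,1/\varepsilon]$. For $u\ge1$, the $\ell^1$ norm of $\partial_ue_u$ is at most $Cu^{-2}$. Thus

$$\Big\|\int e_u\,m(du)\Big\|_1\le C\int_1^\infty\frac{|m([1,u])|}{u^2}\,du .$$

On $[1/a,a/\varepsilon]$ the numerator is at most $\delta\varepsilon u+C\varepsilon$. Elsewhere it is at most $C\min\{\varepsilon u,1\}$. The integral is therefore at most $2\delta\Lambda+C\varepsilon(1+\log(1/a))$. Since $\delta$ is arbitrary, it is $o(\Lambda)$.

It remains to compare $\int_1^{\rho^2}e_u(q)\,du$ with $U^\varepsilon(q)$, where $\rho=\varepsilon^{-1/2}$. We use

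$$|e_u(x)|\le C\min\{u^{-1-d/2},\,u^{-1/2}|x|^{-d-1}\}.$$

The difference is bounded by $C$ at the origin, by $C(|q|^{-d-1}+\rho^{-d})$ for $1\le|q|\le\rho$, and by $C\rho|q|^{-d-1}$ for $|q|>\rho$. Its sum over the lattice is $O(1)$, which proves (4.10). The same argument applies to $e_u^*$.

## Appendix B. Renewal estimates

*Flatness.* We use the classical single large jump argument (compare [11]). Denote the waiting times by $X_i$. Karamata's theorem [3, Section 1.5] gives $\mathbb E\min(X_1,t)\sim t\varepsilon/(1-\beta)$. Hence, for large $t$ and all $n$,

$$\operatorname{Prob}(t_n>t)\le\frac nt\,\mathbb E\min(X_1,t)\le Cn\varepsilon .\tag{B.1}$$

Fix $0<b<1$. If $t_n>t$ and all $X_i\le(1-b)t$, then $\sum_{i\ne j}X_iX_j\ge t_n(t_n-\max_i X_i)\ge bt^2$. Apply Markov's inequality to this sum, with each $X_i$ replaced by $\min(X_i,t)$. For a lower bound, use the event that some $X_i$ exceeds $t$. This gives

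$$n\varepsilon(1-n\varepsilon)\le\operatorname{Prob}(t_n>t)\le n\Phi^{(0)}((1-b)t)+Cn^2\varepsilon^2/b .\tag{B.2}$$

Now $\nu([0,u])=\operatorname{Prob}(t_{\lfloor u\rfloor+1}>t)$, and $\Phi^{(0)}((1-b)t)/\varepsilon\to(1-b)^{-\beta}$. Equation (B.1) gives the first flatness condition. Equation (B.2) gives the second, on choosing first $b$ and then $a$ small.

*Smoothing.* Let $F$ be the waiting time law. Here products of measures are convolutions, $1$ is the unit mass at zero, and $\|\cdot\|$ is the total variation norm. We show that

$$\|(1-F)F^n\|\le C(n+1)^{-1/2},\tag{B.3}$$

by the usual argument for the zero–two law (compare [22]).

The function $\chi*\chi$ dominates the nonzero continuous function $\min(\chi,1)*\min(\chi,1)$. It is therefore positive on some interval $(x_1,x_2)$. Choose $x_0$ with $F([0,x_0])>0$. For large $m$, the densities of $F^{2m}$ and $F^{2m+1}$ are both positive on the nonempty interval $(mx_1+x_0,\,mx_2)$.

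With $r=2m$, some nonzero positive measure $\gamma$ thus lies below both $F^r$ and $F^{r+1}$. It follows that $F^{2r+1}\ge\gamma F^r(1+F)/2$. Hence

$$F^{2r+1}=cF_1\frac{1+F}2+(1-c)F_2$$

for some $c\in(0,1]$ and probability measures $F_1,F_2$.

Expand the $n$th power binomially. Unimodality of the binomial coefficients gives $\|(1-F)((1+F)/2)^j\|\le C(j+1)^{-1/2}$. For $j$ binomial with parameters $n$ and $c$, the mean of $(j+1)^{-1}$ is at most $1/(c(n+1))$. This proves (B.3) along multiples of $2r+1$. The left side of (B.3) is nonincreasing in $n$, so it holds for all $n$.

*Parity.* Let $\partial$ denote the forward difference in $n$. The measure $F^n(1-F)^{i+1}$ has total mass zero, so

$$|\partial^i\Phi^{(n)}(t)|=\big|\big(F^n(1-F)^{i+1}\big)((t,\infty))\big| .$$

Write this measure as $\mu_1\mu_2$, dividing both exponents as equally as possible. Each factor contains at least $i/2$ copies of $1-F$. By (B.3), its norm is at most $C(n+1)^{-i/4}$. By (B.1) and regular variation, its variation on $(t/2,\infty)$ is at most $C(n+1)\varepsilon$.

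A sum can exceed $t$ only if one of its two terms exceeds $t/2$. Therefore

$$|\partial^i\Phi^{(n)}(t)|\le C\varepsilon(n+1)^{1-i/4},\qquad0\le i\le9 .$$

Gaussian scaling gives $\|\partial^jf_n\|_1\le C(n+1)^{-j}$ for $j\le9$. By the discrete Leibniz rule, $y_n=\Phi^{(n)}(t)f_n$ satisfies

$$\|\partial^9y_n\|_1\le C\varepsilon(n+1)^{-5/4}.$$

Now apply nine times the identity

$$\sum_{n\ge0}(-1)^ny_n=\tfrac12y_0-\tfrac12\sum_{n\ge0}(-1)^n\partial y_n .$$

The boundary terms involve only $y_0,\dots,y_8$ and are $O(\varepsilon)$. The remaining series is also $O(\varepsilon)$. This proves (6.1).

## Appendix C. Gaussian averages of the test function

We prove (6.3) for $d\ge2$.

First let $u\le\rho$. Every cell on which $\psi(q)\ne0$ lies in $|x|\ge\rho/2$. Markov's inequality with the fourth moment bounds the sum by $Cu^2/\rho^4\le C\rho^{-2}$. Since $1+u\le2\rho$, this gives (6.3).

Now let $u>\rho$. By (4.2), we may replace $\bar g_u$ by $\gamma_u=g_u+\Delta g_u/24$, at a cost $Cu^{-2}\le C/(\rho u)$. The function $\gamma_u$ is radial, so $\int\psi\gamma_u=0$. Choose an even integer $m>\max(d,5)$. Poisson summation gives

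$$\Big|\sum_q\psi(q)\gamma_u(q)\Big|\le\sum_{n\in\mathbb Z^d\setminus\{0\}}|2\pi n|^{-m}\,\big\|\Delta^{m/2}(\psi\gamma_u)\big\|_1 .$$

Derivatives of $\psi$ of order $j$ are bounded by $C(\rho+|x|)^{-j}$. Derivatives of $\gamma_u$ of order $m-j$ are bounded by $Cu^{-(m-j)/2}g_{2u}$.

In the Leibniz expansion, the terms with $j\le2$ are therefore $O(u^{-2})$. For $j\ge3$, integrating out all but two coordinates bounds each term by

$$C\int_{\mathbb R^d}\frac{g_{2u}(x)}{(\rho+|x|)^3}\,dx\le\frac Cu\int_{\mathbb R^2}\frac{dy}{(\rho+|y|)^3}\le\frac C{\rho u}.$$

This proves (6.3).
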